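# Mixed Staus Extend the Light Neutralino Region of the Supersymmetric Pati–Salam Model to 170 GeV

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent scan of the supersymmetric $SU(4)_C\times SU(2)_L\times SU(2)_R$ model concluded that nonresonant bino dark matter with a stau at least 10% heavier than the bino requires $m_{\tilde\chi_1^0}\lesssim110$ GeV and $m_{\tilde\tau_1}\lesssim120$ GeV. We show that the scanned parameter range contains a second branch on which both bounds fail. There the Higgs soft masses make both staus light and maximally mixed. We derive closed-form lower bounds on the thermally averaged tree-level rates, without a velocity expansion, and convert them into an upper bound on the relic density. The observed density is reached at $m_{\tilde\chi_1^0}=170$ GeV and $m_{\tilde\tau_1}\ge187$ GeV, with no resonance and with the stau metastability condition satisfied. Such a stau is too heavy for pair production at CEPC or FCC-ee. The branch also contains an 80 GeV solution for which bino pair annihilation alone suffices. It predicts $m_{\tilde e_R}\simeq\sqrt2\,m_{\tilde e_L}$ and an enhanced Higgs coupling to photons.

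## I. Introduction

Supersymmetry with conserved $R$-parity supplies a dark matter candidate, the lightest neutralino, and unification relates its mass to the rest of the spectrum. In the Pati–Salam model with left–right symmetric gaugino masses,

$$M_1=\tfrac35M_2+\tfrac25M_3 . \tag{1}$$

Opposite signs of $M_2$ and $M_3$ therefore allow a weak-scale bino together with a multi-TeV gluino.

A light bino can reach the observed abundance through the $Z$ or Higgs resonance, or with the help of light sleptons. Bao, Bisal and Cao [1] find that LZ data exclude both resonances when the sfermions are heavy. The extent of the slepton region is thus the main remaining question.

Several scans define a slepton "bulk" region by

$$\mathcal R\equiv(m_{\tilde\tau_1}-m_{\tilde\chi_1^0})/m_{\tilde\chi_1^0}\ge10\%, \tag{2}$$

with the same condition on the selectron. They find $m_{\tilde\chi_1^0}\le103$ GeV in no-scale $\mathcal F$-$SU(5)$ [2] and $m_{\tilde\chi_1^0}\lesssim143$ GeV in generalized minimal supergravity [3]. The latter is the largest value we know of for a unified model under this criterion. For the Pati–Salam model, Muhammad, Khan, Li, Raza and Khan [4] obtain $m_{\tilde\chi_1^0}\lesssim110$ GeV and $m_{\tilde\tau_1}\lesssim120$ GeV, within reach of circular $e^+e^-$ colliders. The light stau in their solutions is right-handed.

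Left–right mixing is known to change the annihilation rates. It opens $s$-wave bino annihilation [5,6] and enhances stau annihilation into Higgs bosons [7,8]. Low-energy studies of slepton coannihilation include Refs. [9–11]. Without condition (2), the allowed masses approach the TeV scale. Ratz, Schmidt-Hoberg and Winkler [7] also observed that nonuniversal Higgs masses can produce large stau mixing, and mixed staus have been obtained in $SO(10)$ [12].

We use these ideas to enlarge the Pati–Salam region. With the parameter ranges and splitting criterion of Ref. [4], and an additional vacuum constraint, we find solutions at

$$m_{\tilde\chi_1^0}=170\ {\rm GeV},\qquad m_{\tilde\tau_1}\ge187\ {\rm GeV}. \tag{3}$$

Section II constructs the boundary conditions, and Sec. III bounds the relic density. Our numbers are evaluations of analytic formulas. No spectrum or relic-density code was run.

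## II. Model Parameters, Solution Procedure, and Experimental Constraints

We adopt the ranges of Ref. [4]:

$$0\le m_0,m_{H_u},m_{H_d}\le10\ {\rm TeV},\quad 0\le -M_2,M_3\le5\ {\rm TeV},\quad |A_0|\le3m_0,\quad 3\le\tan\beta\le60 . \tag{4}$$

That work requires radiative electroweak breaking, a neutralino as the lightest superpartner, $122\le m_h\le128$ GeV and $0.114\le\Omega h^2\le0.126$. It also imposes LEP, gluino, squark and $B$-physics limits.

Large mixing can destabilize the vacuum, so we add the zero-temperature metastability condition of Refs. [13,14]. Let $m_L,m_E$ be the stau soft masses and $X$ the modulus of the off-diagonal entry of the stau mass-squared matrix. In GeV units the condition is

$$X\le\eta\Big[101\sqrt{m_Lm_E}+101(m_L+1.03m_E)-2.27\times10^4+\frac{2.97\times10^6}{m_L+m_E}-1.14\times10^8\Big(\frac1{m_L^2}+\frac{0.983}{m_E^2}\Big)\Big]. \tag{5}$$

The factor $\eta$ grows with the tau Yukawa coupling $y\simeq0.0102\tan\beta$ and is $0.90$ at $\tan\beta=20$ [14]. Our solutions have $y\ge0.22$, so we use $\eta=0.90$.

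*Running masses.* Put $t=\ln(M_{\rm GUT}/Q)$ and $\zeta_a=(1+b_a\alpha_Ut/2\pi)^{-1}$, with $b_a=(33/5,1,-3)$ and $\alpha_U^{-1}=26.7$. The stop scale $Q_0\simeq6$ TeV corresponds to $t_0=28$, where $\zeta_a=(0.476,0.857,2.003)$. With $\Delta_H=m_{H_d}^2-m_{H_u}^2$, the one-loop equations [15] integrate to

$$\begin{aligned}
m_L^2&=m_0^2+0.398M_2^2-0.0238\Delta_H-I_\tau,\\
m_E^2&=m_0^2+0.0476\Delta_H-2I_\tau,\\
m_{H_u}^2(Q_0)&=m_{H_u}^2+0.398M_2^2+0.0238\Delta_H-3I_t .
\end{aligned} \tag{6}$$

Here $0.398=\frac32(1-\zeta_2^2)$, and $0.0476=(1-\zeta_1)/11$ comes from the hypercharge trace. Terms in $M_1^2$ are at most a few times $0.01\ {\rm TeV}^2$ and are omitted.

When the bottom Yukawa coupling is neglected, the Yukawa terms have the standard closed form [16]

$$n_fI_f=\rho_f\langle\Sigma_f+\hat A_f^2\rangle-\rho_f^2\langle\hat A_f\rangle^2,\qquad 
\rho_f=\frac{n_fy_f^2(Q_0)}{8\pi^2P_f(t_0)}\int_0^{t_0}P_f\,dt ,$$

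with $n_t=6$ and $n_\tau=4$. The averages over $t$ have weights $P_t=\zeta_3^{16/9}\zeta_2^{-3}\zeta_1^{-13/99}$ and $P_\tau=\zeta_2^{-3}\zeta_1^{-3/11}$, and

$$\begin{aligned}
\Sigma_t&=2m_0^2+m_{H_u}^2+\tfrac{16}9(\zeta_3^2-1)M_3^2+3(1-\zeta_2^2)M_2^2,\\
\hat A_t&=A_0-\tfrac{16}9(\zeta_3-1)M_3-3(1-\zeta_2)M_2 .
\end{aligned}$$

For the tau, drop the $M_3$ terms and replace $m_{H_u}$ by $m_{H_d}$. Taking $y_t(Q_0)=0.80$ and using Simpson's rule with four intervals gives $\rho_t=0.60$ and

$$\begin{aligned}
3I_t&=0.30\,(2m_0^2+m_{H_u}^2+2.84M_3^2+0.116M_2M_3+0.555M_2^2)+0.12\,(A_0-0.951M_3-0.287M_2)^2,\\
I_\tau&=0.264y^2\big[2m_0^2+m_{H_d}^2+0.49M_2^2+(1-1.055y^2)(A_0-0.249M_2)^2\big].
\end{aligned} \tag{7}$$

Table I measures the omitted corrections against the five ISAJET spectra published in Ref. [4].

**Table I.** Equations (6) and (7) compared with Ref. [4], shown as formula / published. The published entries are $m_{\tilde\chi_1^0}$, $2m_{\tilde\tau_2}^2-m_{\tilde\tau_1}^2$, $-\mu^2$ and $m_0^2+0.0476\Delta_H-m_{\tilde\tau_1}^2$. The last three rows are in TeV².

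| | Point 1 | Point 2 | Point 3 | Point 4 | Point 5 |
|---|---|---|---|---|---|
| $\zeta_1M_1$ (GeV) | 109 / 80 | 90 / 61 | 70 / 44 | 56 / 44 | 75 / 61 |
| $2m_L^2-m_E^2$ | 10.66 / 10.35 | 6.23 / 5.95 | 5.97 / 5.69 | 4.20 / 3.99 | 6.70 / 6.38 |
| $m_{H_u}^2(Q_0)$ | −2.5 / −3.4 | 1.5 / −0.1 | 1.3 / −0.2 | 0.3 / −0.2 | 0.6 / −0.1 |
| $2I_\tau$ | 8.09 / 8.48 | 7.14 / 7.02 | 7.31 / 7.28 | 9.66 / 8.89 | 8.90 / 8.34 |

*Existence of the mixed branch.* The combination $2m_L^2-m_E^2$ contains no Yukawa term. We can make it small by choosing $\Delta_H$, and then make $m_E^2$ small by choosing $y$. The corrections in Table I exceed the stau squared masses we want, so we must show that shifting the inputs absorbs them.

Fix $m_0=1$ TeV, $A_0=-3$ TeV, $M_3=4$ TeV and $\mu<0$. Write $M_2=-w$ and let $m$ be the bino mass. In TeV units,

$$\begin{aligned}
m&=0.476(1.6-0.6w)+r_1,\\
2m_L^2-m_E^2&=1+0.796w^2-0.0952\Delta_H+r_2,\\
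-2X^2/(yv)^2&=0.7m_{H_u}^2-19.8+0.61w+0.222w^2+0.0238\Delta_H+r_3,\\
m_E^2&=1+0.0476\Delta_H-0.528y^2(\Delta_H+m_{H_u}^2+c_\tau)(1+r_4).
\end{aligned} \tag{8}$$

The third line is the electroweak-breaking condition $-\mu^2\simeq m_{H_u}^2(Q_0)$, with $X=yv|\mu|/\sqrt2$ and $v=246.2$ GeV. In the range used below, Eq. (7) gives $9.3<c_\tau<10.6$.

The remainders $r_i$ stand for all omitted corrections. We assume that they are continuous and obey

$$|r_1|\le0.06,\qquad|r_2|\le0.6,\qquad|r_3|\le3,\qquad|r_4|\le0.2 . \tag{9}$$

These allowances are about twice the largest discrepancies in Table I.

Choose any target with $80\le m\le170$ GeV, $0<X\le0.07\ {\rm TeV}^2$, and both $m_E^2$ and $2m_L^2-m_E^2$ in $(0,0.25)\ {\rm TeV}^2$. On the faces of the following box, the right-hand sides of Eq. (8) satisfy:

| Line | Variable and range | On the lower face | On the upper face |
|---|---|---|---|
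| 1 | $1.85\le w\le2.6$ | $>0.173$ | $<0.080$ |
| 2 | $30\le\Delta_H\le74$ | $>0.26$ | $<-0.06$ |
| 3 | $12\le m_{H_u}^2\le29$ | $<-3.5$ | $>0.1$ |
| 4 | $0.22\le y\le0.34$ | $>0.29$ | $<-0.07$ |

The left-hand side of line 3 lies in $(-3.4,0)$. In every line, therefore, the difference of the two sides has opposite signs on the two faces. The Poincaré–Miranda theorem [17] states that continuous functions with this property have a common zero in the box.

At that zero, lines 2 and 3 imply

$$\Delta_H\le\frac{1.6+0.796w^2}{0.0952},\qquad m_{H_d}^2\le\frac{22.8-0.61w-0.222w^2}{0.7}+0.966\Delta_H<100 .$$

Every such target is thus realized inside the ranges (4).

## III. Analytic Results and Discussion

We choose equal diagonal entries in the stau mass matrix. The two stau masses $m_{1,2}$ and the tau sneutrino mass then obey

$$m_2^2=m_1^2+2X,\qquad m_{\tilde\nu}^2=m_1^2+X-m_W^2 .$$

Define $\delta_j=m_j^2-m^2$ for $j=1,2,\tilde\nu$.

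We work at tree level with a pure bino $\chi$, a massless tau and $\cos2\beta=-1$. We drop the $h\tilde\tau_1\tilde\tau_2$ and $Z\tilde\tau_1\tilde\tau_1$ couplings, which are proportional to $1-4\sin^2\theta_W$. Freeze-out follows the standard coannihilation equation with Maxwell–Boltzmann statistics [18]. The populations of $\tilde\tau_2$ and $\tilde\nu$ are suppressed by about $e^{-20}$ or more and are ignored. The inequalities below hold within this framework.

Each stau couples to $\chi\tau_L$ and $\chi\tau_R$ with strengths $g'/2$ and $g'$, and the product has opposite signs for the two staus. We write $\lambda^2=5g'^2/4$. The sneutrino couples with strength $g'/\sqrt2$. The $Z\tilde\tau_1\tilde\tau_2$ and $W\tilde\tau_1\tilde\nu$ couplings are $g_Z=m_Z/2v$ and $g_W=m_W/v$. The potential contains

$$\Big(-\frac Gv\,h+\frac{m_Z^2}{4v^2}h^2\Big)|\tilde\tau_1|^2,\qquad G=X-\frac{m_Z^2}2 .$$

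*Thermal averages.* Let $\mathbb E$ denote the average over the scattering angle and over each initial momentum with weight $e^{-E/T}d^3p/E$. For initial particles $a,b$, one has exactly

$$\langle\sigma v\rangle=\frac{\mathbb E\big[\beta_f\overline{|\mathcal M|^2}\big]}{32\pi S\,\bar E_a\bar E_b},\qquad \bar E_a=m_a\frac{K_2(m_a/T)}{K_1(m_a/T)},\qquad \bar s\equiv\mathbb E[s]=m_a^2+m_b^2+2\bar E_a\bar E_b . \tag{10}$$

Here $S$ is the final-state symmetry factor, and $\beta_f$ is twice the final center-of-mass momentum divided by $\sqrt s$. In all our channels $\beta_f$ is smallest at the threshold $s_0=(m_a+m_b)^2$, and we replace it by that value.

For processes with an initial bino and a final lepton of momentum $k$, put $z=2p_\chi\cdot k$, with threshold value $z_0$. Let $m_V$ be the mass of the other final particle and $\delta=m_b^2-m^2\ge0$. The angular mean of $z$ is

$$\frac{(s-\delta)(s-m_V^2)}{2s}\le z_0+\frac{s-s_0}2 .$$

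If $p$ is the initial center-of-mass momentum, the angular mean of $1/z$ is

$$\frac{{\rm arsinh}(p/m)}{2k^0p}\le\frac1{2mk^0}\le\frac1{z_0}.$$

Applying $\mathbb E[1/f]\ge1/\mathbb E[f]$ to $f=z+\delta_i+\delta_j+\delta_i\delta_j/z$ gives

$$\mathbb E\Big[\frac z{(z+\delta_i)(z+\delta_j)}\Big]\ge\frac1{D_{ij}},\qquad D_{ij}=\frac{(z_0+\delta_i)(z_0+\delta_j)}{z_0}+\bar E_a\bar E_b-m_am_b . \tag{11}$$

*Bino pairs.* For $\chi\chi\to\tau^+\tau^-$, let $E=\sqrt s/2$, let $c$ be the cosine of the scattering angle, and define

$$z_\pm=2E(E\mp pc),\qquad F(z)=\frac1{z+\delta_1}-\frac1{z+\delta_2}=\frac{2X}{(z+\delta_1)(z+\delta_2)} .$$

For either equal-helicity tau state, the two equal-helicity bino states have amplitudes, up to phases,

$$\mathcal M_\pm=\tfrac12g'^2E(E\mp p)\big[(1\pm c)F(z_+)+(1\mp c)F(z_-)\big].$$

Their sum is $\frac12g'^2[z_+F(z_+)+z_-F(z_-)]$. We discard the other helicities and use $\mathcal M_+^2+\mathcal M_-^2\ge(\mathcal M_++\mathcal M_-)^2/2$. The inequality $\mathbb E[f^2]\ge\mathbb E[f]^2$ and Eq. (11), with $z_0=2m^2$, then yield

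$$\langle\sigma v\rangle_{\chi\chi}\ge a_0\equiv\frac{g'^4X^2}{32\pi\bar E_\chi^2D_{12}^2}. \tag{12}$$

*Bino–stau collisions.* Stau exchange in $\chi\tilde\tau_1\to\tau h$ gives the spin sum $\lambda^2G^2z/[v^2(z+\delta_1)^2]$.

For a vector boson of momentum $q$, the longitudinal polarization is $q/m_V-m_Vk/(k\cdot q)$. With this polarization, lepton exchange cancels the contact part of slepton exchange. What remains is the bino–lepton bilinear multiplied by

$$\frac{g_V}{m_V}\,\frac{m_j^2-m_1^2-m_V^2+2m_V^2\,(p_{\tilde\tau}\cdot k)/(k\cdot q)}{z+\delta_j},$$

where $j=2$ for $\tau Z$ and $j=\tilde\nu$ for $\nu W$. At our points $m_j^2-m_1^2>m_V^2$. Dropping the last, positive term in the numerator therefore lowers the rate.

For $\tau\gamma$, the spin sum in the center-of-mass frame is

$$\lambda^2e^2\Big[\frac{2p_\chi\cdot q}{k\cdot q}-\frac{\delta_1p^2(1-c^2)}{(p_{\tilde\tau}\cdot q)^2}\Big].$$

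The first term has angular mean $1-\delta_1/s$, and the subtracted term is at most $4\delta_1p^2/(sm_1^2)$. Since $s\ge m_1^2+4p^2$, the mean of the bracket is at least $m^2/m_1^2$.

Adding the four channels, we obtain

$$\langle\sigma v\rangle_{\chi\tilde\tau_1}\ge a_1\equiv\frac1{64\pi\bar E_\chi\bar E_1}\Big[\frac{\beta_h\lambda^2G^2}{v^2D_{11}}+\frac{\beta_Z\lambda^2G^2}{v^2D_{22}}+\frac{\beta_Wg'^2(X-2m_W^2)^2}{2v^2D_{\tilde\nu\tilde\nu}}+\frac{\lambda^2e^2m^2}{m_1^2}\Big]. \tag{13}$$

In each term $\beta_V=1-m_V^2/(m+m_1)^2$ and $z_0=m(m+m_1)\beta_V$.

*Stau pairs.* In $\tilde\tau_1\tilde\tau_1^*\to hh$, the two stau propagator denominators sum to $s-2m_h^2$. By convexity the amplitude is at least

$$\mathcal A_h(s)=\frac1{v^2}\Big[\frac{4G^2}{s-2m_h^2}+\frac{3m_h^2G}{s-m_h^2}-\frac{m_Z^2}2\Big]. \tag{14}$$

For two longitudinal vector bosons of three-momentum $q$, put $N=s/2-m_V^2$ and $d=m_j^2-m_1^2$. Slepton exchange, the contact vertex and Higgs exchange give

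$$v^2\mathcal M=n_V\Big[\frac{4E^2(q-pc)^2}{N+d-2pqc}-N\Big]+\frac{2GN}{s-m_h^2}.$$

Here $n_W=1$ and $n_Z=1/2$, and the $ZZ$ expression is symmetrized in $c$. The $s$-channel photon and $Z$ terms in $WW$ are odd in $c$ and do not affect the angular mean.

The first fraction is convex in $c$, so its mean is at least its value at $c=0$, which is $(N^2-m_V^4)/(N+d)$. The mean of $v^2\mathcal M$ is consequently at least

$$n_V\frac{d^2-m_V^4}{N+d}+\Big[G\,\frac{s-2m_V^2}{s-m_h^2}-n_Vd\Big].$$

For $W$ the bracket exceeds $m_W^2-m_Z^2/2>0$. For $Z$ it exceeds $-m_Z^2$ provided $G(2m_Z^2-m_h^2)/(4m_1^2-m_h^2)<m_Z^2/2$, which holds by a factor of seven where we use it. The mean amplitudes are therefore at least

$$\mathcal A_W=\frac{X(X-2m_W^2)}{v^2(s/2+X-2m_W^2)},\qquad \mathcal A_Z=\frac1{v^2}\Big[\frac{4X^2-m_Z^4}{s+4X-2m_Z^2}-m_Z^2\Big]. \tag{15}$$

All three functions $\mathcal A_V$ are convex in $s$, and they are positive at $\bar s$ for our points. Hence $\mathbb E[\mathcal M^2]\ge\mathcal A_V(\bar s)^2$. With $\beta'_V=(1-m_V^2/m_1^2)^{1/2}$,

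$$\langle\sigma v\rangle_{\tilde\tau_1\tilde\tau_1^*}\ge a_2\equiv\frac{\frac12\beta'_h\mathcal A_h^2+\beta'_W\mathcal A_W^2+\frac12\beta'_Z\mathcal A_Z^2}{32\pi\bar E_1^2}\bigg|_{s=\bar s}. \tag{16}$$

*Relic density.* Let $x=m/T$, and let $\mathcal Z=1/Y$ be the inverse of the total yield. It obeys [18]

$$\frac{d\mathcal Z}{dx}=\frac{\Lambda\,\sigma_{\rm eff}}{x^2}\,(1-Y_{\rm eq}^2\mathcal Z^2),\qquad\Lambda=\sqrt{\frac\pi{45}}\,g_*^{1/2}M_{\rm Pl}\,m .$$

We take $g_*^{1/2}=8.9$ and $h_{\rm eff}=78$, appropriate to temperatures of several GeV [19]. To allow for their decrease near the QCD crossover, we discard all annihilation below $T_c=0.3$ GeV.

Fix $x_0=24$ and $T_0=m/x_0$. At this temperature the stau-to-bino number ratio and the equilibrium yield are

$$\omega_0=\frac{m_1^2K_2(m_1/T_0)}{m^2K_2(x_0)},\qquad Y_0=\frac{45(1+\omega_0)}{2\pi^4h_{\rm eff}}\,x_0^2K_2(x_0).$$

For $x\ge x_0$ the number ratio is at least $\omega=\omega_0e^{-\mathcal R(x-x_0)}$. Also $Y_{\rm eq}\le Y_0e^{-\kappa(x-x_0)}$, where $\kappa=K_1(x_0)/K_2(x_0)=0.9406$.

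The $a_i$ increase as $T$ falls, so we may freeze them at $T_0$. This gives

$$\sigma_{\rm eff}\ge\sigma_-(x)\equiv\frac{a_0+2a_1\omega+\frac12a_2\omega^2}{(1+\omega)^2}. \tag{17}$$

We have used that this expression increases with $\omega$ when $a_1>a_0$ and $a_2>2a_1$. For the same reason $\sigma_-\le\sigma_0\equiv\sigma_-(x_0)$.

Change variable to $u=\Lambda\int_{x_0}^x\sigma_-\,dx/x^2$ and put $L=\Lambda\sigma_0/(\kappa x_0^2)$, so that $\kappa(x-x_0)\ge u/L$. Because $Y\ge Y_{\rm eq}$ throughout freeze-out,

$$\frac{d\mathcal Z}{du}\ge1-Y_0^2e^{-2u/L}\mathcal Z^2 .$$

The corresponding equality, with zero initial value, is solved by

$$\mathcal Z_-=\frac U{dU/du},\qquad U=K_0(\xi)-\frac{K_0(\xi_0)}{I_0(\xi_0)}I_0(\xi),\qquad\xi=\xi_0e^{-u/L},\quad\xi_0=LY_0 .$$

The comparison theorem for differential equations gives $\mathcal Z\ge\mathcal Z_-$. Moreover, $\mathcal Z_--u$ decreases to the limit $-L\Phi$, where

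$$\Phi=\ln(\xi_0/2)+\gamma_E+K_0(\xi_0)/I_0(\xi_0).$$

Thus $\mathcal Z\ge u-L\Phi$. Using $\Omega h^2=2.744\times10^8\,(m/{\rm GeV})\,Y$, we arrive at

$$\Omega h^2\le\frac{9.56\times10^{-12}\,x_0\ {\rm GeV}^{-2}}{J-\sigma_0\Phi/(\kappa x_0)}, \tag{18}$$

where $J$ is any lower bound on $x_0\int_{x_0}^{m/T_c}\sigma_-\,dx/x^2$.

Since $(1+\omega)^{-2}\ge1-2\omega$, and the exponential tails below $T_c$ are negligible, we may take

$$J=a_0\Big(1-\frac{T_c}{T_0}\Big)+2(a_1-a_0)\omega_0e_1+\Big(\frac{a_2}2-4a_1\Big)\omega_0^2e_2-a_2\omega_0^3e_3 . \tag{19}$$

Here $e_n=e^{n\mathcal Rx_0}E_2(n\mathcal Rx_0)$, with $E_2$ the exponential integral. For $\mathcal R=0.1$, one has $e_{1,2,3}=0.2476,\ 0.1525,\ 0.1110$.

*Benchmarks.* Table II evaluates the bound with $g'^2=0.128$, $e^2=0.0917$ and $(m_h,m_Z,m_W)=(125.1,91.19,80.38)$ GeV. At Point A we keep only bino pair annihilation, using the constant $\sigma_-=a_0/(1+\omega_0)^2$ and $J=\sigma_-(1-T_c/T_0)$.

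**Table II.** Benchmarks. The quantities $a_i$, $\sigma_0$, $J$ and $\sigma_0\Phi/\kappa x_0$ are in units of $10^{-9}\ {\rm GeV}^{-2}$. The last three rows solve Eq. (8) with $r_i=0$ and would need retuning in a spectrum code.

| | Point A | Point B | Point C |
|---|---|---|---|
| $m$ (GeV) | **80** | **140** | **170** |
| $m_1$ (GeV) | **100** | **154** | **187** |
| $m_2,\ m_{\tilde\nu}$ (GeV) | 286, 199 | 349, 257 | 416, 312 |
| $X$ ($10^3$ GeV²) | 36 | 49 | 69 |
| Limit (5) ($10^3$ GeV²) | 39.0 | 54.9 | 69.7 |
| $a_0$ | 2.243 | 0.701 | 0.462 |
| Terms in the bracket of (13), $\times10^3$ | – | 96.3, 9.1, 6.6, 12.1 | 139.1, 14.5, 11.2, 12.1 |
| $a_1$ | – | 25.50 | 24.63 |
| $\mathcal A_h,\ \mathcal A_W,\ \mathcal A_Z$ | – | 2.260, 0.338, 0.425 | 2.686, 0.491, 0.631 |
| $a_2$ | – | 622 | 781 |
| $\omega_0$ | 0.0034 | 0.104 | 0.104 |
| $\sigma_0$ | 2.23 | 7.69 | 8.04 |
| $\xi_0$ | 0.17 | 1.12 | 1.42 |
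| $J$ | 2.027 | 2.209 | 2.070 |
| $\sigma_0\Phi/\kappa x_0$ | 0.001 | 0.089 | 0.138 |
| Upper bound on $\Omega h^2$ | **0.114** | **0.109** | **0.119** |
| $M_2,\ \mu$ (TeV) | −2.39, −0.74 | −2.18, −1.02 | −2.07, −1.43 |
| $m_{H_u},\ m_{H_d}$ (TeV) | 4.65, 8.91 | 4.66, 8.43 | 4.54, 8.12 |
| $y$ | 0.280 | 0.277 | 0.276 |

Each point has $\Omega h^2<0.120$. Now raise $m_1$ at fixed $m$ and $X$, which increases $\mathcal R$ and relaxes Eq. (5). At $m_1=400$ GeV coannihilation is absent, and the standard pair-annihilation rate [5,6] is of order $10^{-10}\ {\rm GeV}^{-2}$ or less. The bino is then strongly overabundant.

By continuity, $\Omega h^2=0.120$ at some $m_1$ between the tabulated value and 400 GeV. The whole path lies in the target range of Sec. II. Point C therefore establishes Eq. (3).

*The splitting criterion.* At Points B and C, pair annihilation supplies only 30% and 21% of $J$. Condition (2) thus does not remove coannihilation.

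The same is true of the bulk benchmark of Ref. [4], which has $m=80$ GeV and $m_1=89$ GeV. For a right-handed stau the $p$-wave coefficient is $b=g'^4(1+r^2)/[12\pi m^2(1+r)^4]$, with $r=m_1^2/m^2$ [20]. This gives $3b/x_0\simeq0.9\times10^{-9}\ {\rm GeV}^{-2}$, about half of what is needed. Point A, with $\mathcal R\ge25\%$, is a bulk solution in the literal sense.

*Other constraints.* The following checks are leading-order estimates at the tabulated inputs.

The gluino and heavy Higgs bosons lie near 8 TeV, the first-generation squarks above 6 TeV, and the wino above 1.7 TeV. The stops are near 5 and 6 TeV, with geometric mean $M_S\simeq5.5$ TeV and $|A_t|/M_S\simeq1.0$. Point 3 of Ref. [4] has almost the same $M_S$, with $|A_t|/M_S\simeq1.3$ and $m_h=125.4$ GeV. The change in the stop threshold correction lowers $m_h$ by about 2 GeV, leaving it in the required window.

The leading contributions to $b\to s\gamma$, $B_s\to\mu^+\mu^-$ and $B\to\tau\nu$ scale as

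$$\frac{\mu A_t\tan\beta}{M_S^4},\qquad\frac{\mu A_t\tan^3\beta}{M_S^2m_A^2},\qquad\frac{\tan^2\beta}{m_A^2}.$$

For $\tan\beta\simeq27$, each has the same sign as at the allowed Point 1 of Ref. [4] and is smaller.

Differentiating the bino mass with respect to $v$ gives its Higgs coupling from Higgsino mixing and the light-stau loop:

$$|g_{h\chi\chi}|\lesssim\frac{g'^2v\,|m+\mu\sin2\beta|}{2\mu^2}+\frac{\lambda^2mG}{16\pi^2v}\int_0^1\frac{\alpha\,d\alpha}{m_1^2-(1-\alpha)m^2}\simeq(1.4\text{–}1.8)\times10^{-3}.$$

This corresponds to $\sigma_{\rm SI}\lesssim2\times10^{-48}\ {\rm cm}^2$, below the LZ limit at these masses [21]. Spin-dependent scattering scales as $\mu^{-4}$. Rescaling Point 3 of Ref. [4] gives about $4\times10^{-43}$, $1\times10^{-43}$ and $3\times10^{-44}\ {\rm cm}^2$ for A, B and C. Only Point A is close to the present sensitivity.

The LHC has no reported sensitivity to direct stau production at splittings of 14–20 GeV [22]. We have not recast searches for the heavier stau or the Higgsinos, which matter most at Point A.

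*Accuracy.* The Higgsino admixture changes individual couplings by a fraction up to $yv/(\sqrt2|\mu|)$, which is 3% at C and 7% at A. Loop corrections are also omitted. Since $\Omega$ scales roughly as $m^2$, a 10% change in the rates moves the mass reach by about 8 GeV. This is small compared with the 60 GeV gain over Ref. [4]. Our bound also leaves out positive contributions, including $t\bar t$ and transverse $W$ and $Z$ final states.

Equation (5) tests only the stau–Higgs directions at zero temperature. Thermal transitions have been estimated to tighten such limits by up to about 10% [23] and can matter more for heavier staus [9]. Point B allows for a 10% tightening, while Point C does not.

*Signatures.* CEPC at 360 GeV [24] and FCC-ee at 365 GeV [25] can pair-produce staus only up to 180 and 182.5 GeV. At the order we work, the solution obtained from Point C escapes both.

Two indirect signals remain. The stau loops [14] raise the $h\gamma\gamma$ coupling by about 4% at B and C and 9% at A. In addition, Eq. (6) without its Yukawa terms describes the selectrons, so

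$$2m_{\tilde e_L}^2-m_{\tilde e_R}^2=2m_L^2-m_E^2\ll m_{\tilde e_R}^2 .$$

Hence $m_{\tilde e_R}\simeq\sqrt2\,m_{\tilde e_L}$, with masses of about 1.8 and 1.3 TeV at Point C. At the bulk benchmark of Ref. [4] this ratio is 0.95.

## IV. Conclusion

The supersymmetric Pati–Salam model has a branch with two light, maximally mixed staus inside the parameter range already scanned. It requires simultaneous cancellations of a few percent in both stau soft masses, so a random scan can easily miss it. On this branch, thermal bino dark matter with a stau splitting of at least 10% reaches $m_{\tilde\chi_1^0}=170$ GeV with $m_{\tilde\tau_1}\ge187$ GeV. This exceeds the 110 GeV limit reported for this model and the 143 GeV limit found in generalized minimal supergravity. The branch also provides an 80 GeV solution that needs no coannihilation.

The result rests on tree-level rates, the published metastability condition (5), and the allowance (9) for corrections to the spectrum. It is a lower bound on the extent of the region, and we have not determined the upper endpoint. Covering the region through stau pair production requires an $e^+e^-$ energy above 374 GeV.
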